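\documentclass[twoside,centertags]{amsart}

\usepackage[cmtip,all]{xy}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\V}{\mathscr{V}}
\newcommand{\CC}[1]{\mathbb{#1}}
\newcommand{\Cat}{\operatorname{Cat}(\mathscr{V})}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\ob}{\operatorname{Ob}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\unit}{\mathbf{1}}

\begin{document}

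\title[A short construction of the Dwyer--Kan model structure]{A short construction of the Dwyer--Kan model structure on enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Muro's theorem that the Dwyer--Kan model structure exists for small categories enriched in any combinatorial closed symmetric monoidal model category with the monoid axiom. The new step is that an enriched functor given by trivial fibrations on morphism objects extends, along a full embedding, to one which is also surjective on objects. This takes one pull-back and the Yoneda lemma, and it replaces the interval cofibrancy theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Model structures on the category $\Cat$ of small categories enriched in a monoidal model category $\V$ were first built for particular bases, such as simplicial sets \cite{Ber07} and chain complexes \cite{Tab05}. General theorems were then proved by Lurie \cite[Proposition A.3.2.4]{Lur09}, Berger and Moerdijk \cite{BM13}, Stanculescu \cite{Sta14}, and Muro \cite{Mur15}. Muro's requires neither properness, nor a cofibrant tensor unit, nor a simplicial structure. The purpose of this paper is to give a short proof of it.

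We first recall the terms of the statement. Let $\unit$ be the tensor unit. Applying the lax monoidal functor $\pi_0=\Ho(\V)(\unit,-)$ to morphism objects turns a $\V$-category $\CC H$ into an ordinary category $\pi_0\CC H$. A $\V$-functor $\varphi\colon\CC H\to\CC K$ is \emph{locally} in a class of morphisms of $\V$ if the class contains all the maps
$$\varphi(x,y)\colon\CC H(x,y)\longrightarrow\CC K(\varphi x,\varphi y).$$
Thus we speak of local fibrations, local weak equivalences, etc. We say that $\varphi$ is
\begin{itemize}
\item a \emph{DK-equivalence} if it is a local weak equivalence and $\pi_0\varphi$ is essentially surjective;
\item a \emph{trivial fibration} if it is a local trivial fibration and surjective on objects;
\item a \emph{cofibration} if it has the left lifting property against trivial fibrations;
\item a \emph{full embedding} if it is a local isomorphism and injective on objects.
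\end{itemize}

\begin{thm}[{Muro \cite[Theorem 1.1]{Mur15}}]\label{main}
Suppose that $\V$ is a combinatorial closed symmetric monoidal model category in which the monoid axiom holds. There is a combinatorial model structure on $\Cat$ with the DK-equivalences as weak equivalences and with the trivial fibrations defined above.
\end{thm}

The difficulty is to control push-outs of the generating trivial cofibrations which add a new object. Berger and Moerdijk do this with their interval cofibrancy theorem \cite[Theorem 1.15]{BM13}, which says in particular that a cofibrant $\V$-category with two objects has cofibrant endomorphism monoids. Muro generalizes that theorem \cite[\S\S5--7]{Mur15}. He attaches one cell at a time and filters the resulting maps of endomorphism monoids, of modules over them, and of relative tensor products, in order to carry several cofibrancy conditions through a transfinite induction. Stanculescu reduces to the case of simplicial categories, at the price of extra hypotheses on $\V$. Later work still relies on these results, see e.g.~\cite[\S3.3]{BP20} and \cite{Str26}, and we know of no other proof of Theorem \ref{main} in full generality.

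We do not analyze cofibrant $\V$-categories at all. We work on the other side of the lifting problem and prove the following.

\begin{thm}\label{extension}
Every local trivial fibration in $\Cat$ is the composite of a full embedding followed by a trivial fibration.
\end{thm}

To add a missing object, we take a cofibrant replacement of the module which that object represents. The retract argument then shows that any trivial cofibration is a retract of a composite of two maps: the first freely attaches trivial cofibrations of $\V$ to morphism objects, and the second is a full embedding. Push-outs of both kinds are easy to handle, and Theorem \ref{main} follows. Interval cofibrancy is not needed, but it comes out of the same construction, for any number of objects.

\begin{cor}\label{full}
Let $\CC K$ be a cofibrant $\V$-category and $\CC K_0\subset\CC K$ a full subcategory. Then $\CC K_0$ is cofibrant, and for any object $y$ outside $\CC K_0$ the restriction of $\CC K(-,y)$ to $\CC K_0$ is a cofibrant module.
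\end{cor}

What we believe to be new is Theorem \ref{extension} and its use. The pull-back in its proof is the familiar endomorphism object of a morphism. Schwede and Shipley use such pull-backs of module homs to produce zig-zags of weak equivalences between spectral categories with the same objects \cite[Lemma A.2.3]{SS03}, see also \cite[\S6.7]{Dug06}. The remaining ingredients are known. The generating sets are essentially those of \cite[\S4]{Mur15}, which go back to \cite{Ber07,BM13}. The two push-out lemmas are due to Fritsch--Latch and Stanculescu, and to Schwede--Shipley. Splitting a trivial cofibration into a part with fixed objects and a full embedding is also the strategy of \cite{Sta14,Mur15}. We include proofs of all these ingredients, so no result of \cite{BM13,Sta14,Mur15} is assumed, and neither is the model structure on $\V$-categories with a fixed set of objects.

The sections can be read in order. Section \ref{modules} collects elementary facts on modules. Section \ref{generating} defines the generating sets and verifies all the conditions for a model structure but one. Section \ref{pushouts} contains the push-out lemmas. Theorem \ref{extension}, Theorem \ref{main} and Corollary \ref{full} are proved in Sections \ref{extending}, \ref{model} and \ref{cofibrant}, respectively.

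From now on $\V$ is as in Theorem \ref{main}, with monoidal model categories understood as in \cite[Definition 4.2.6]{Hov99}. We fix sets $I$ and $J$ of generating cofibrations and generating trivial cofibrations. We write $\varnothing$ for initial objects and $f\odot g$ for the push-out product. Given a class of morphisms $C$, we denote by $\inj(C)$ the morphisms with the right lifting property against $C$, by $\cof(C)$ those with the left lifting property against $\inj(C)$, and by $\cell(C)$ the \emph{relative $C$-cell complexes}, i.e.~the transfinite composites of push-outs of maps in $C$. We freely use the small object argument \cite[\S2.1]{Hov99}: if $C$ is a set of maps in a locally presentable category, then any map factors as one in $\cell(C)$ followed by one in $\inj(C)$, and $\cof(C)$ consists of the retracts of maps in $\cell(C)$.

\section{Enriched categories and their modules}\label{modules}

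This section fixes notation and records two simple lemmas. Our reference for enriched category theory is \cite{Kel05}.

By \cite[Theorem 4.5 and Corollary 3.4]{KL01}, $\Cat$ is locally presentable, and its filtered colimits are computed on object sets and morphism objects. The functor $\ob\colon\Cat\to\operatorname{Set}$ preserves all colimits, since it has a right adjoint.

A \emph{module} over $\CC H$ is a $\V$-functor $M\colon\CC H^{\op}\to\V$, so it has action maps $M(y)\otimes\CC H(x,y)\to M(x)$. Modules form a locally presentable category $\Mod(\CC H)$, enriched in $\V$ with morphism objects $\Hom(M,N)$. Limits, colimits, tensors $X\otimes M$ and cotensors $M^X$ are computed objectwise. The \emph{representable} modules $h_x=\CC H(-,x)$ satisfy the Yoneda lemma $\Hom(h_x,M)\cong M(x)$. In particular, maps $X\otimes h_x\to M$ correspond to maps $X\to M(x)$ in $\V$.

Restriction $\varphi^*$ along a $\V$-functor $\varphi\colon\CC H\to\CC K$ has a left adjoint $\varphi_!$, the left Kan extension. The unit $M\to\varphi^*\varphi_!M$ is invertible when $\varphi$ is a local isomorphism \cite[Proposition 4.23]{Kel05}. For any $\varphi$, the Yoneda lemma gives $\varphi_!h_y\cong h_{\varphi y}$, and
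\begin{equation}\label{unit}
\text{the unit $h_y\to\varphi^*\varphi_!h_y$, evaluated at $x$, is $\varphi(x,y)$.}
\end{equation}
We can therefore study a push-out through its modules, which are easy to describe.

\begin{lem}\label{glue}
Given a push-out in $\Cat$
\begin{equation}\label{square}
\vcenter{\xymatrix{\CC A\ar[r]^-{i}\ar[d]_u\ar@{}[rd]|{\mathrm{push}}&\CC B\ar[d]^v\\
\CC H\ar[r]_-\varphi&\CC K}}
\end{equation}
a $\CC K$-module is the same as an $\CC H$-module $M$ and a $\CC B$-module $N$ with $u^*M=i^*N$. Morphisms of $\CC K$-modules are likewise pairs of morphisms which agree on $\CC A$.
\end{lem}

\begin{proof}
Modules are $\V$-functors to $\V^{\op}$, and their morphisms are $\V$-functors to the $\V$-category of arrows in $\V^{\op}$. The universal property of \eqref{square} applies to these large targets because the $\V$-functors involved factor through small full subcategories.
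\end{proof}

We call a module $M$ \emph{cofibrant} if $\varnothing\to M$ has the left lifting property against objectwise trivial fibrations. No model structure on modules will be needed.

\begin{lem}\label{replacement}
\begin{enumerate}
\item For any module $N$ there is an objectwise trivial fibration $M\to N$ with $M$ cofibrant.
\item If $M$ is cofibrant or representable, then $\Hom(M,-)$ takes objectwise trivial fibrations to trivial fibrations in $\V$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply the small object argument to $\varnothing\to N$ and the set of maps $f\otimes h_x$, $f\in I$, $x\in\ob\CC H$. For representable $M$, (2) is the Yoneda lemma. Let $M$ be cofibrant, $\varepsilon\colon P\to P'$ an objectwise trivial fibration, and $f\colon U\to V$ a cofibration in $\V$. By adjunction, lifting $f$ against $\Hom(M,\varepsilon)$ amounts to lifting $\varnothing\to M$ against $P^V\to P^U\times_{(P')^U}(P')^V$. The latter map is an objectwise trivial fibration by the push-out product axiom.
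\end{proof}

\section{Generating (trivial) cofibrations}\label{generating}

Here we define sets $I'$ and $J'$ of $\V$-functors, following \cite[\S4]{Mur15}, and establish their formal properties.

\begin{lem}\label{23}
DK-equivalences are closed under retracts and satisfy 2-out-of-3.
\end{lem}

\begin{proof}
The lax monoidal functor $\V\to\Ho\V$ turns a $\V$-category $\CC H$ into a $\Ho\V$-category with underlying ordinary category $\pi_0\CC H$. A $\V$-functor is a DK-equivalence exactly when it becomes fully faithful and essentially surjective, that is, an equivalence of $\Ho\V$-categories. Such equivalences have both properties.
\end{proof}

For $X$ in $\V$, let $T(X)$ be the $\V$-category with objects $0$ and $1$, both with endomorphism monoid $\unit$, and with $T(X)(0,1)=X$ and $T(X)(1,0)=\varnothing$. A $\V$-functor $T(X)\to\CC H$ consists of two objects $a,b$ and a map $X\to\CC H(a,b)$. Hence $\inj(T(I))$ and $\inj(T(J))$ are the local trivial fibrations and the local fibrations, respectively. Regarding $\unit$ as a $\V$-category with one object, put
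$$I'=T(I)\cup\{\varnothing\to\unit\}.$$
Then $\inj(I')$ is the class of trivial fibrations and $\cof(I')$ is the class of cofibrations.

\begin{defn}
An \emph{interval} is a $\V$-category $\CC I$ whose objects are $0$ and $1$, and in which these become isomorphic after applying $\pi_0$.
\end{defn}

\begin{lem}\label{intervals}
There is a set $G$ of intervals with the following property. Whenever $x\cong y$ in $\pi_0\CC K$, some $\CC I\in G$ admits a $\V$-functor $\CC I\to\CC K$ with $0\mapsto x$ and $1\mapsto y$.
\end{lem}

\begin{proof}
A combinatorial model category has a fibrant replacement functor $R$ which preserves $\lambda$-filtered colimits for all large enough regular cardinals $\lambda$ \cite[Proposition 2.3]{Dug01}. Let $Q$ be a cofibrant replacement of $\unit$ and $C$ a cylinder object for $Q$. Take $\lambda$ so large that, in addition, $Q$ and $C$ are $\lambda$-presentable and $\Cat$ is locally $\lambda$-presentable. The set $\pi_0X$ is naturally the coequalizer of $\V(C,RX)\rightrightarrows\V(Q,RX)$. Hence $\pi_0$ preserves $\lambda$-filtered colimits, both on $\V$ and on $\Cat$.

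Write $\CC K$ as a $\lambda$-filtered colimit of $\lambda$-presentable $\V$-categories $\CC K_\alpha$. An isomorphism $x\cong y$ involves two objects, two morphisms and two equations, so it comes from an isomorphism $x_0\cong x_1$ in some $\pi_0\CC K_\alpha$. Then $\CC I(s,t)=\CC K_\alpha(x_s,x_t)$, $s,t\in\{0,1\}$, defines an interval mapping to $\CC K$ as required. Up to isomorphism there is only a set of triples $(\CC K_\alpha,x_0,x_1)$ with $\CC K_\alpha$ $\lambda$-presentable.
\end{proof}

For $\CC I\in G$, let $\CC I_0\subset\CC I$ be the full subcategory on the object $0$. Two applications of the small object argument for $I'$ give a commutative square
$$\xymatrix{\CC A_{\CC I}\ar[r]^-{\theta_{\CC I}}\ar@{->>}[d]_\sim&\CC B_{\CC I}\ar@{->>}[d]^\sim\\
\CC I_0\ar[r]&\CC I}$$
in which $\CC A_{\CC I}$ is cofibrant, $\theta_{\CC I}$ is a cofibration, and the vertical arrows are trivial fibrations. Put
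$$J'=T(J)\cup\{\theta_{\CC I}\,;\,\CC I\in G\}.$$

\begin{prop}\label{formal}
The maps in $J'$ are cofibrations and DK-equivalences. A $\V$-functor is a trivial fibration if and only if it is a DK-equivalence in $\inj(J')$.
\end{prop}

\begin{proof}
The first claim is clear for $T(J)$. For $\theta_{\CC I}$ it follows from Lemma \ref{23}, as the other three arrows in the square are DK-equivalences. Consequently trivial fibrations lie in $\inj(J')$, and they are evidently DK-equivalences.

Conversely, a DK-equivalence $p\colon\CC H\to\CC K$ in $\inj(J')$ is a local trivial fibration, and it remains to hit a given $y\in\ob\CC K$. Choose $x\in\ob\CC H$ with $px\cong y$ in $\pi_0\CC K$, and a $\V$-functor $\CC I\to\CC K$ with $\CC I\in G$, $0\mapsto px$ and $1\mapsto y$. The restriction of $p$ to the full subcategories on $x$ and $px$ is a trivial fibration and $\CC A_{\CC I}$ is cofibrant, so $\CC A_{\CC I}\to\CC I_0\to\CC K$ lifts to $\CC H$. Since $p$ has the right lifting property against $\theta_{\CC I}$, the composite $\CC B_{\CC I}\to\CC I\to\CC K$ also lifts to $\CC H$. This composite has $y$ in its image, hence so does $p$.
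\end{proof}

\section{Two kinds of push-outs}\label{pushouts}

We now treat push-outs of full embeddings and of the maps in $T(J)$. In both cases we compute $\varphi_!$ by Lemma \ref{glue} and then apply \eqref{unit}. The first result is \cite[Proposition 3.1]{Sta14}, an enriched version of \cite[Proposition 5.2]{FL81}.

\begin{lem}\label{embedding}
If $i$ in \eqref{square} is a full embedding, then $\varphi$ is a local isomorphism.
\end{lem}

\begin{proof}
Let $M$ be an $\CC H$-module and $N=i_!u^*M$. The unit $u^*M\to i^*N$ is invertible. As $i$ is injective on objects, we can replace $N$ with an isomorphic module so that this unit is the identity. Then $(M,N)$ is a $\CC K$-module. A morphism from it to a $\CC K$-module $P$ is a pair of morphisms $g\colon M\to\varphi^*P$ and $g'\colon N\to v^*P$ with $i^*g'=u^*g$. By adjunction there is exactly one $g'$ for each $g$. Thus $(M,N)$ is $\varphi_!M$, and the unit $M\to\varphi^*\varphi_!M$ is the identity. Now use \eqref{unit}.
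\end{proof}

Let $Z$ be the class of maps $X\otimes f$, where $X$ is any object of $\V$ and $f$ is a trivial cofibration. The \emph{monoid axiom} \cite[Definition 3.3]{SS00} asks that all maps in $\cell(Z)$ be weak equivalences. Let $\overline Z$ be the union of the classes $\cof(Z')$, where $Z'$ runs over the sub\emph{sets} of $Z$. Its members are retracts of maps in $\cell(Z)$, hence weak equivalences. It contains the isomorphisms, and it is closed under push-outs, retracts and transfinite composition, because each instance of these operations involves only a set of maps. Therefore:
\begin{equation}\label{closure}
\parbox{0.8\textwidth}{the $\V$-functors locally in $\overline Z$ are local weak equivalences, and they are closed under retracts and under finite and transfinite composition.}
\end{equation}

The second result is Schwede and Shipley's, see \cite[proof of Lemma 6.2]{SS00}. The proof below is an instance of Kelly's construction of free algebras for a pointed endofunctor \cite{Kel80}.

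\begin{lem}\label{free}
Every relative $T(J)$-cell complex is bijective on objects and locally in $\overline Z$.
\end{lem}

\begin{proof}
The first assertion holds because $\ob$ preserves colimits. For the second, \eqref{closure} reduces us to a push-out \eqref{square} where $i=T(f)$, $f\colon U\to V$ is in $J$, and $u$ is given by a map $U\to\CC H(a,b)$. That map induces an action $\alpha\colon P(b)\otimes U\to P(a)$ on every $\CC H$-module $P$. By Lemma \ref{glue}, a $\CC K$-module is an $\CC H$-module $P$ together with an extension of $\alpha$ to a map $\mu\colon P(b)\otimes V\to P(a)$.

Fix an $\CC H$-module $M$. We construct maps of $\CC H$-modules $m_n\colon M_{n-1}\to M_n$, $n\geq0$, and maps $\mu_n\colon M_{n-1}(b)\otimes V\to M_n(a)$ which agree with $\alpha$ on $M_{n-1}(b)\otimes U$. We start from $M_{-1}=\varnothing$ and $M_0=M$. At stage $n$, the maps $\alpha$ and $\mu_n$ combine into a map
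$$D_n=M_n(b)\otimes U\bigcup_{M_{n-1}(b)\otimes U}M_{n-1}(b)\otimes V\longrightarrow M_n(a).$$
We use it to form the push-out
$$\xymatrix@C=70pt{D_n\otimes h_a\ar[r]^-{(m_n(b)\odot f)\otimes h_a}\ar[d]\ar@{}[rd]|{\mathrm{push}}&(M_n(b)\otimes V)\otimes h_a\ar[d]\\
M_n\ar[r]_-{m_{n+1}}&M_{n+1}}$$
and we let $\mu_{n+1}$ correspond to the right vertical arrow. Commutativity says that $\mu_{n+1}$ extends both $\alpha$ and $\mu_n$. Hence $M_\infty=\colim_nM_n$ is a $\CC K$-module.

Let $P$ be a $\CC K$-module. A morphism of $\CC K$-modules $M_\infty\to P$ is a compatible sequence of morphisms of $\CC H$-modules $g_n\colon M_n\to P$ satisfying
$$g_{n+1}(a)\,\mu_{n+1}=\mu\,(g_n(b)\otimes V).$$
Given $g_0,\dots,g_n$, this equation prescribes $g_{n+1}$ on the upper right corner of the push-out. The prescription agrees with $g_n$ on $M_n(b)\otimes U$ because $g_n$ commutes with $\alpha$, and on $M_{n-1}(b)\otimes V$ by the preceding equation. So each $g_0$ extends uniquely, and $M_\infty=\varphi_!M$.

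The map $m_{n+1}(x)$ is a push-out of $(m_n(b)\odot f)\otimes\CC H(x,a)$, and $m_0(b)\odot f=M(b)\otimes f$. The operations $-\odot f$ and $-\otimes\CC H(x,a)$ take a push-out of a map to a push-out of its image. By induction, $m_n(x)$ is a push-out of a map of the form $X\otimes f^{\odot n}$ for all $n\geq1$ and all $x$. Since $f^{\odot n}$ is a trivial cofibration, the unit $M\to\varphi^*\varphi_!M$ is objectwise in $\cell(Z)\subset\overline Z$. Now use \eqref{unit}.
\end{proof}

\section{Extending local trivial fibrations}\label{extending}

This section contains the new step. It uses only Lemma \ref{replacement} and the Yoneda lemma.

\begin{proof}[Proof of Theorem \ref{extension}]
Let $p\colon\CC H\to\CC K$ be a local trivial fibration, and consider the $\V$-functor
$$N\colon\CC K\longrightarrow\Mod(\CC H),\qquad N(y)=\CC K(p(-),y).$$
Let $S$ be the disjoint union of $\ob\CC H$ and the set of objects of $\CC K$ not in the image of $p$. Let $q\colon S\to\ob\CC K$ be the surjection given by $p$ and the inclusion. For each $s\in S$ we choose an objectwise trivial fibration of $\CC H$-modules
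$$\varepsilon_s\colon M_s\longrightarrow N(qs).$$
If $s\in\ob\CC H$ we take $M_s=h_s$ and $\varepsilon_s=p(-,s)$, which is allowed by the hypothesis on $p$. Otherwise we take $M_s$ cofibrant, using Lemma \ref{replacement} (1).

The triples $(M_s,qs,\varepsilon_s)$ are objects of the comma $\V$-category $\Mod(\CC H)\downarrow N$. Let $\CC L$ be the $\V$-category with object set $S$ and the morphism objects of that comma category. Explicitly, these are the pull-backs
\begin{equation}\label{pull}
\vcenter{\xymatrix@C=45pt{\CC L(s,t)\ar[r]\ar[d]_{q(s,t)}\ar@{}[rd]|{\mathrm{pull}}&\Hom(M_s,M_t)\ar[d]^{\Hom(M_s,\varepsilon_t)}\\
\CC K(qs,qt)\ar[r]&\Hom(M_s,N(qt))}}
\end{equation}
where the bottom arrow applies $N$ and then precomposes with $\varepsilon_s$. Composition and identities are those of $\CC K$ and $\Mod(\CC H)$ on the two components, so $q\colon\CC L\to\CC K$ is a $\V$-functor. The right vertical arrow is a trivial fibration by Lemma \ref{replacement} (2), hence so is $q(s,t)$. Thus $q$ is a trivial fibration.

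The maps $\varepsilon_s\colon h_s\to N(ps)$ are $\V$-natural in $s\in\CC H$. Therefore $p$ and the Yoneda embedding define a $\V$-functor $e\colon\CC H\to\CC L$ with $qe=p$, given on objects by the inclusion $\ob\CC H\subset S$. For $s\in\ob\CC H$, the bottom arrow of \eqref{pull} is the Yoneda isomorphism $\CC K(ps,qt)\cong\Hom(h_s,N(qt))$. So the top arrow is invertible too:
\begin{equation}\label{yoneda}
\CC L(s,t)\cong\Hom(h_s,M_t)\cong M_t(s),\qquad s\in\ob\CC H,\ t\in S.
\end{equation}
If also $t\in\ob\CC H$, then $M_t(s)=\CC H(s,t)$ and \eqref{yoneda} is inverse to $e(s,t)$. Hence $e$ is a full embedding.
\end{proof}

\section{The Dwyer--Kan model structure}\label{model}

We can now control the push-outs of all trivial cofibrations at once, which completes the proof of the main theorem.

\begin{prop}\label{retract}
Let $i\colon\CC A\to\CC B$ be a cofibration and a local weak equivalence. Then $i$ is a retract, under $\CC A$, of a relative $T(J)$-cell complex followed by a full embedding. Moreover, every push-out of $i$ is locally in $\overline Z$.
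\end{prop}

\begin{proof}
Factor $i$ as a relative $T(J)$-cell complex $j\colon\CC A\to\CC A'$ followed by a local fibration $p\colon\CC A'\to\CC B$. By Lemma \ref{free}, $j$ is a local weak equivalence and bijective on objects, so $p$ is a local trivial fibration. Write $p=qe$ as in Theorem \ref{extension}. Since $i$ is a cofibration and $q$ is a trivial fibration, there is a lift in
$$\xymatrix{\CC A\ar[r]^-j\ar[d]_i&\CC A'\ar[r]^-e&\CC L\ar[d]^q\\
\CC B\ar@{=}[rr]\ar@{-->}[rru]&&\CC B}$$
and it exhibits $i$ as a retract of $ej$ under $\CC A$.

Any push-out of $i$ is then a retract of a push-out of $j$ followed by a push-out of $e$. The former is again a relative $T(J)$-cell complex, so it is locally in $\overline Z$ by Lemma \ref{free}. The latter is a local isomorphism by Lemma \ref{embedding}. We conclude by \eqref{closure}.
\end{proof}

\begin{prop}\label{cells}
Every relative $J'$-cell complex is a cofibration and a DK-equivalence.
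\end{prop}

\begin{proof}
The maps in $J'$ are cofibrations and DK-equivalences by Proposition \ref{formal}. Hence a relative $J'$-cell complex is a cofibration, and it is a local weak equivalence by Proposition \ref{retract} and \eqref{closure}.

It remains to check essential surjectivity on $\pi_0$. Consider a push-out \eqref{square} with $i\in J'$. An object of $\CC K$ outside the image of $\varphi$ has the form $vb$. There is $a\in\ob\CC A$ with $b\cong ia$ in $\pi_0\CC B$, and then $vb\cong\varphi ua$ in $\pi_0\CC K$. So $\pi_0\varphi$ is essentially surjective. This property passes to transfinite composites by induction, since every object at a limit stage comes from an earlier stage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a locally presentable category, the recognition theorem \cite[Theorem 2.1.19]{Hov99} gives the following. Let $W$ be a subcategory which is closed under retracts and satisfies 2-out-of-3, and let $I'$ and $J'$ be sets of maps with
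$$\inj(I')=W\cap\inj(J'),\qquad\cell(J')\subset W\cap\cof(I').$$
Then $W$ is the class of weak equivalences of a model structure with generating cofibrations $I'$ and generating trivial cofibrations $J'$.

Take for $W$ the DK-equivalences in $\Cat$. The hypotheses hold by Lemma \ref{23} and Propositions \ref{formal} and \ref{cells}. The resulting model structure is combinatorial, and its trivial fibrations are the maps in $\inj(I')$, as required.
\end{proof}

\section{Full subcategories of cofibrant enriched categories}\label{cofibrant}

We finish with the by-product announced in the introduction. It played no role in the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{full}]
Choose a trivial fibration $\CC H\to\CC K_0$ with $\CC H$ cofibrant, and apply the construction of Section \ref{extending} to the composite $p\colon\CC H\to\CC K_0\subset\CC K$. The trivial fibration $q\colon\CC L\to\CC K$ has a section because $\CC K$ is cofibrant. The objects of $\CC L$ over $\CC K_0$ are those of $\CC H$, so the section restricts to a section of $\CC H\to\CC K_0$. Hence $\CC K_0$ is a retract of $\CC H$, and it is cofibrant.

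Now apply the construction to the inclusion $p\colon\CC K_0\subset\CC K$ instead. A section of $q$ must restrict to $e$ on $\CC K_0$. By \eqref{yoneda}, it induces a section of the morphism of $\CC K_0$-modules $\varepsilon_y\colon M_y\to N(y)$. Thus $N(y)$ is a retract of the cofibrant module $M_y$.
\end{proof}

Cofibrancy in $\Cat$ is the same as cofibrancy among $\V$-categories with the given set of objects, compare \cite[Remark 1.7]{BM13}. So when $\CC K$ has two objects, the corollary for $\CC K$ and $\CC K^{\op}$ gives all three conclusions of \cite[Theorem 1.15]{BM13} for our $\V$, whether or not its tensor unit is cofibrant.

\end{document}
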